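\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\QUAD}{\mathrm{QUAD}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Sharp Coupling Strengths for Pinning Directed Networks\\ with Nonlinear Coupling by a Single Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}\quad We determine the coupling strength that one controller needs to pin a directed network with nonlinear coupling. Suppose that the node dynamics satisfy the QUAD condition with constant $\theta$, the slopes of the coupling function lie in $[\alpha,\beta]$, where $\beta=\infty$ is allowed, and $\lambda$ is the principal eigenvalue of the pinned Laplacian. We prove that the network is pinned whenever its coupling strength $c$ satisfies $c\lambda\ge(2/\alpha-1/\beta)\theta$. The factor $2/\alpha-1/\beta$ is optimal for all $\alpha$ and $\beta$, already for linear nodes in the plane. We also find the exact threshold of each individual network. For $\beta=\infty$ it is given by a linear matrix inequality.

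\section{Introduction}

A large network of identical dynamical systems can seldom be controlled at every node. In pinning control, feedback is applied to a few nodes, and the coupling has to carry its effect to the others. Two features make this difficult: the links may be directed, and they may transmit only a nonlinear function of the state.

With both features and one controller, the network reads
\begin{equation}\label{net}
\begin{aligned}
\dot x_1&=f(x_1,t)+c\sum_{j=1}^m a_{1j}g(x_j)-c\varepsilon\,[g(x_1)-g(s(t))],\\
\dot x_i&=f(x_i,t)+c\sum_{j=1}^m a_{ij}g(x_j),\qquad i=2,\dots,m.
\end{aligned}
\end{equation}
Here $x_i=(x_i^1,\dots,x_i^n)^\top\in\R^n$, $c,\varepsilon>0$, and the target $s$ solves $\dot s=f(s,t)$ on $[0,\infty)$. The matrix $A=(a_{ij})$ has zero row sums and $a_{ij}\ge0$ for $i\ne j$. There is an edge from $j$ to $i$ when $a_{ij}>0$, and we always assume that every node can be reached from node $1$. We call the network \emph{pinned} if every solution extends to $[0,\infty)$ and all $x_i(t)-s(t)$ tend to zero exponentially.

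The function $g$ acts on each coordinate. For $0<\alpha\le\beta\le\infty$, $\alpha<\infty$, we write $g\in\mathcal G(\alpha,\beta)$ if $g:\R\to\R$ is continuous and
\[
\alpha\le\frac{g(u)-g(v)}{u-v}\le\beta\qquad(u\ne v).
\]
For $P=\diag(P_1,\dots,P_n)\succ0$ and $\Delta=\diag(\Delta_1,\dots,\Delta_n)$, we write $f\in\QUAD(P,\Delta)$ if $f$ is continuous and, for some $\eta>0$,
\[
(x-y)^\top P\,[f(x,t)-f(y,t)-\Delta(x-y)]\le-\eta|x-y|^2\qquad\text{for all }x,y,t.
\]
Finally, let $M=-A+\diag(\varepsilon,0,\dots,0)$, and let $\lambda$ be the least real part of an eigenvalue of $M$.

In \cite{CLL}, Chen, Liu and Lu proved that (\ref{net}) is pinned for large $c$ if either $A$ is symmetric and $g\in\mathcal G(\alpha,\infty)$, or $g$ is linear. The journal version of their paper also draws attention to the problem of a sharp bound for $c$. For linear coupling $g(u)=\alpha u$ on directed graphs, M-matrix methods lead to the condition $\Delta_k<c\alpha\lambda$; see \cite{LLR,SLCY}. In \cite{LC}, nonlinear coupling on directed graphs was handled by splitting $g$ into a linear part and a remainder of bounded slope. Other sufficient conditions for such networks were given in \cite{LY,FTWZ,ZWLSW}. To our knowledge, neither the best spectral condition nor a necessary and sufficient condition was known for (\ref{net}).

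In this paper we obtain both. Theorem 1 shows that (\ref{net}) is pinned if
\begin{equation}\label{main}
\max_k\Delta_k\le c\lambda\,\frac{\alpha\beta}{2\beta-\alpha},
\end{equation}
where the fraction means $\alpha/2$ for $\beta=\infty$. The case $\beta=\alpha$ is the known linear criterion. Thus a nonlinearity of any size costs at most a factor $2$ in the coupling strength. Theorem 2 shows that the fraction in (\ref{main}) cannot be increased, for any $\alpha$ and $\beta$. Theorems 3 and 4 give the exact threshold for each fixed $A$ and $\varepsilon$.

Several of our tools come from earlier work. Lyapunov functions made of weighted pairwise distances are due to Wu and Chua \cite{WC}, and Wu \cite{Wu} optimized their weights for linear coupling. The inequality for doubly hyperdominant matrices used in Theorem 4 is due to Willems and Brockett \cite{WB}. Kharitenko and Scherer \cite{KS} used duality and interpolation to show that a stability test for Lur'e systems becomes exact when the dimension is free. Theorems 3 and 4 follow that general strategy.

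\section{Pin a directed network with nonlinear coupling}

Regard the target as a node $x_0=s$, with $a_{10}=\varepsilon$, $a_{i0}=0$ for $i\ge2$, and $a_{0j}=0$. Let $L$ be the matrix of order $m+1$ given by
\[
(Lv)_i=\sum_{0\le j\le m,\ j\ne i}a_{ij}(v_i-v_j).
\]
Then (\ref{net}) and the equation of the target become $\dot x_i=f(x_i,t)-c(Lg(x))_i$, $i=0,\dots,m$. A vector $u\in\R^m$ is always extended by $u_0=0$, so that $(Mu)_i=(Lu)_i$. We write $\e_i$ for the unit vectors and $\one$ for the vector of ones. Inequalities between vectors are entrywise.

We begin with some standard facts.

{\bf Proposition 1.}\quad The number $\lambda$ is positive and is an eigenvalue of $M$. For every $\mu<\lambda$ there are vectors $r,\ell>0$ with $Mr\ge\mu r$ and $M^\top\ell\ge\mu\ell$. Conversely, if $r>0$ and $Mr\ge\mu r$, then $\lambda\ge\mu$.

{\bf Proof.}\quad Write $M=dI-B$ with $B$ entrywise nonnegative. By the Perron--Frobenius theorem, $d-\lambda$ is the spectral radius of $B$, and $Mv=\lambda v$ for some nonzero $v\ge0$. For $\mu<\lambda$, the matrix $(M-\mu I)^{-1}=\sum_{k\ge0}(d-\mu)^{-k-1}B^k$ is nonnegative with positive diagonal. Applying it and its transpose to $\one$ gives $r$ and $\ell$. Conversely, $Br\le(d-\mu)r$ with $r>0$ bounds the spectral radius by $d-\mu$. The choice $r=\one$ gives $\lambda\ge0$. If $Mv=0$, the positive maximum of $v$ propagates backwards along edges until it reaches node $0$, where $v_0=0$. Hence $\lambda\ne0$. \hfill$\square$

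For weights $q=(q_{ij})_{0\le i<j\le m}\ge0$, define a symmetric matrix $\hat Q$ of order $m+1$ by
\[
u^\top\hat Qv=\sum_{i<j}q_{ij}(u_i-u_j)(v_i-v_j),\qquad u,v\in\R^{m+1}.
\]
Let $Q\succeq0$ be obtained by deleting row and column $0$. The set $\mathcal Q$ of these $Q$ consists of the symmetric matrices with nonpositive off-diagonal entries and nonnegative row sums.

Put $b=\beta/\alpha\in[1,\infty]$ and $\Gamma_b=\{\gamma\in\mathcal G(1,b):\gamma(0)=0\}$. Let $\kappa_b$ be the supremum of the numbers $\mu$ for which some positive definite $Q\in\mathcal Q$ satisfies
\begin{equation}\label{kappa}
u^\top QM\gamma(u)\ge\mu\,u^\top Qu\qquad\text{for all }u\in\R^m,\ \gamma\in\Gamma_b .
\end{equation}
Clearly $\kappa_b$ is nonincreasing in $b$. Taking $\gamma(u)=u$ and $Mu=\lambda u$ shows that $\kappa_b\le\lambda$.

{\bf Proposition 2.}\quad If $f\in\QUAD(P,\Delta)$, $g\in\mathcal G(\alpha,\beta)$ and $\max_k\Delta_k\le c\alpha\kappa_b$, then (\ref{net}) is pinned.

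{\bf Proof.}\quad Let $\theta=\max_k\Delta_k$ and $\eta'=\eta/\max_kP_k$. Choose $\mu$ and $Q\succ0$ as in (\ref{kappa}) with $c\alpha\mu>\theta-\eta'$. Put $u^k=(x_i^k-s^k)_{i=1}^m$ and
\[
V=\frac12\sum_{i<j}q_{ij}(x_i-x_j)^\top P(x_i-x_j)=\frac12\sum_{k=1}^nP_k(u^k)^\top Qu^k .
\]
At each time, $\gamma_k(z)=[g(s^k+z)-g(s^k)]/\alpha$ belongs to $\Gamma_b$. Therefore
\[
\dot V=\sum_{i<j}q_{ij}(x_i-x_j)^\top P[f(x_i,t)-f(x_j,t)]-c\alpha\sum_kP_k(u^k)^\top QM\gamma_k(u^k)
\le2(\theta-\eta'-c\alpha\mu)V .
\]
Since $Q\succ0$, no solution escapes in finite time, and the errors decay exponentially. \hfill$\square$

\subsection{A spectral condition for all networks}

{\bf Theorem 1.}\quad For every $b\in[1,\infty]$,
\[
\frac{\lambda}{2-1/b}\le\kappa_b\le\lambda .
\]
Hence (\ref{net}) is pinned whenever $f\in\QUAD(P,\Delta)$, $g\in\mathcal G(\alpha,\beta)$ and (\ref{main}) holds.

{\bf Proof.}\quad Define $p\in[1,2]$ by $1-1/p=1/(2b)$. Fix $0<\mu<\lambda$, take $r,\ell$ from Proposition 1, and set $w_i=\ell_ir_i^{1-p}$. We show that $Q=\diag(w_1,\dots,w_m)$ satisfies (\ref{kappa}) with constant $p\mu/2$. This is enough, since $p/2=1/(2-1/b)$.

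Let $\gamma\in\Gamma_b$. Its inverse $\psi$ is Lipschitz, with $1/b\le\psi'\le1$ almost everywhere. Put $\Psi(v)=\int_0^v\psi$. The derivative of $\Psi-\psi^2/2$ is $\psi(1-\psi')$, which is nonnegative for $v>0$ and nonpositive for $v<0$. Thus
\begin{equation}\label{Psi}
\Psi\ge\psi^2/2 .
\end{equation}
The main point is that $\varphi=\Psi^{1/p}$ is convex. Indeed, away from $0$ the function $\varphi'$ is locally Lipschitz, and almost everywhere
\[
\varphi''=\frac1p\,\Psi^{1/p-2}\Big(\Psi\psi'-\frac{\psi^2}{2b}\Big)\ge0
\]
by (\ref{Psi}). So $\varphi$ is convex on both half-lines. It is continuous and has its minimum at $0$, and hence it is convex on $\R$.

Let $u\in\R^m$, $v_i=\gamma(u_i)$ and $h_i=\varphi(v_i)$, so that $v_0=h_0=0$. If $v_i\ne0$, then $u_i=\Psi'(v_i)=ph_i^{p-1}\varphi'(v_i)$, and convexity gives $\varphi'(v_i)(v_i-v_j)\ge h_i-h_j$. Multiplying by $a_{ij}$ and summing over $j\ne i$, we get
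\begin{equation}\label{kato}
u_i(Mv)_i\ge p\,h_i^{p-1}(Mh)_i .
\end{equation}
This also holds if $v_i=0$ (with $0^0=1$), because then $u_i=0$ and $(Mh)_i\le0$.

Put $z_i=h_i/r_i\ge0$. Young's inequality gives $pz_i^{p-1}z_j\le(p-1)z_i^p+z_j^p$, with equality for $i=j$. Since $M_{ij}\le0$ for $i\ne j$, it follows from (\ref{kato}) that
\begin{align*}
\sum_{i=1}^mw_iu_i(Mv)_i&\ge\sum_{i,j=1}^m\ell_iM_{ij}r_j\,pz_i^{p-1}z_j\\
&\ge(p-1)\sum_i\ell_i(Mr)_iz_i^p+\sum_j(M^\top\ell)_jr_jz_j^p\\
&\ge p\mu\sum_i\ell_ir_iz_i^p=p\mu\sum_iw_i\Psi(v_i)\ge\frac{p\mu}2\sum_iw_iu_i^2 .
\end{align*}
The last step is (\ref{Psi}). Now let $\mu\uparrow\lambda$ and apply Proposition 2. \hfill$\square$

{\bf Remark 1.}\quad The weights $\ell_ir_i^{1-p}$ are the classical choice for $p$-norm estimates of nonnegative matrices \cite{SW}. Here they enter a quadratic Lyapunov function, and $p$ is dictated by the nonlinearity. The proof works unchanged with several controllers, that is, with arbitrary $a_{i0}\ge0$, provided that $\lambda>0$.

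{\bf Remark 2.}\quad For scalar nodes nothing is lost. If $n=1$, the function $V=\sum_i\ell_i|x_i-s|$ satisfies $\dot V\le(\Delta_1-\eta'-c\alpha\mu)V$ almost everywhere, so $\Delta_1\le c\alpha\lambda$ is sufficient. The next theorem shows that the full loss appears at $n=2$.

\subsection{The constant in the spectral condition is optimal}

{\bf Theorem 2.}\quad Let $0<\alpha\le\beta\le\infty$ and $\sigma>\alpha\beta/(2\beta-\alpha)$. There are a matrix $A$ with positive off-diagonal entries, a gain $\varepsilon>0$, a smooth $g\in\mathcal G(\alpha,\beta)$ and a linear map $f:\R^2\to\R^2$ in $\QUAD(I,\sigma\lambda I)$ such that (\ref{net}), with $c=1$ and $s=0$, has a nonzero equilibrium.

{\bf Proof.}\quad Multiplying $f$ and $g$ by the same constant, we may assume $\alpha=1$. We may also assume $b<\infty$, since the case $b=\infty$ follows by taking $b$ large. As $1/\sigma<2-1/b$, we can fix $\mu,\nu$, and then $E_0\in(0,1)$, such that
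\begin{equation}\label{par}
1/\sigma<\mu<2\nu<2-1/b,\qquad \mu(1+2bE_0^\nu)<2\nu .
\end{equation}
Let $J$ be the rotation by $\pi/2$. We shall take
\[
f(x)=x+\omega Jx
\]
with $\omega$ large, and construct a network with $\lambda\ge\mu$. Then $\sigma\lambda>1$, so $f\in\QUAD(I,\sigma\lambda I)$. The plan is to choose the states of the nodes in an annulus and then to choose weights that make these states an equilibrium. A function $\rho$ on the annulus will supply the vector $r$ of Proposition 1.

\emph{Step 1: the coupling function.} For a positive integer $N$, let
\[
g(0)=0,\qquad g'(u)=1+(b-1)\cos^{2N}(\pi Nu).
\]
Then $g\in\Gamma_b$ is odd, $g'=b$ on $N^{-1}\mathbb Z$, and $g(u)\to u$ locally uniformly as $N\to\infty$.

We use $y=g(x)\in\R^2$ as the independent variable. Thus $x$ means $g^{-1}(y)$, and $\nabla$ and $\partial_1$ refer to $y$. With $\Psi(v)=\int_0^vg^{-1}$, put
\[
E(y)=\Psi(y^1)+\Psi(y^2),\qquad K=\{E_0\le E\le1\},\qquad \rho_0=E^\nu+2bE_0^\nu .
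\]
The function $E$ is smooth and strongly convex, $\nabla E=x$, and $|x|^2\le2E$ by (\ref{Psi}). Since $\Psi(g(u))=ug(u)-\int_0^ug$, we have $E-|x|^2/2\to0$ uniformly for bounded $x$ as $N\to\infty$. We claim that, for large $N$,
\begin{itemize}
\item[(a)] $\mu\rho_0<x\cdot\nabla\rho_0$ on $\{E=1\}$;
\item[(b)] $y\cdot\nabla\rho_0<\rho_0$ on $\{E=E_0\}$;
\item[(c)] each curve $\{E=h\}$, $E_0\le h\le1$, contains a point where $\partial_1^2\rho_0<0$.
\end{itemize}
On $\{E=1\}$ we have $x\cdot\nabla\rho_0=\nu|x|^2\to2\nu$, so (a) follows from (\ref{par}). Claim (b) follows from $x\cdot y\le b|x|^2\le2bE$ and $\nu<1$. For (c), we compute
\[
\partial_1^2\rho_0=\nu E^{\nu-2}\Big[\frac{E}{g'(x^1)}-(1-\nu)(x^1)^2\Big].
\]
Let $x^1$ be the largest element of $N^{-1}\mathbb Z$ with $\Psi(g(x^1))\le h$, and choose the second coordinate so that $E=h$. Then $g'(x^1)=b$, and $(x^1)^2\to2h$ uniformly in $h$. So the bracket tends uniformly to $h(1/b-2+2\nu)$, which is negative and bounded away from zero. We fix such an $N$.

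\emph{Step 2: averaging along the rotation.} We correct $\rho_0$ by the usual perturbed test function argument. Let $\Phi_t$ be the flow of the field $X(y)=-Jx$. It preserves $E$ and runs periodically through each curve $\{E=h\}$, $h>0$. Let $T$ exceed all the periods in $K$.

Put $H=\mu\rho_0-x\cdot\nabla\rho_0$. By (a), there is $h_1\in(E_0,1)$ with $H<0$ on $\{h_1\le E\le1\}$. By (c) and compactness, there is a smooth $\chi\ge0$ with compact support
\[
U\subset\{0<E<1,\ \partial_1^2\rho_0<0\}
\]
that is positive somewhere on each curve $\{E=h\}$, $E_0\le h\le h_1$. Then $\int_0^T\chi(\Phi_ty)\,dt$ has a positive lower bound on $\{E_0\le E\le h_1\}$. After multiplying $\chi$ by a large constant, we therefore have
\[
\bar H(y):=\frac1T\int_0^T(H-\chi)(\Phi_ty)\,dt<0\qquad\text{for all }y\in K.
\]
Define the following smooth functions on $\R^2\setminus\{0\}$:
\[
\zeta(y)=\frac1T\int_0^T(T-t)\,(H-\chi)(\Phi_ty)\,dt,\qquad\rho=\rho_0+\zeta/\omega .
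\]
Integration by parts gives $X\cdot\nabla\zeta=\bar H-H+\chi$. Since $-f(x)=-x+\omega X$ and $X\cdot\nabla\rho_0=0$, we obtain
\[
\mu\rho-f(x)\cdot\nabla\rho=\bar H+\chi+(\mu\zeta-x\cdot\nabla\zeta)/\omega .
\]
Hence we can fix $\omega$ so large that $\rho>0$ on $K$ and
\begin{equation}\label{three}
\mu\rho-f(x)\cdot\nabla\rho<0\ \text{ on }K\setminus U,\qquad
\partial_1^2\rho<0\ \text{ on }U,\qquad
y\cdot\nabla\rho<\rho\ \text{ on }\{E=E_0\}.
\end{equation}

\emph{Step 3: the neighbours of one point.} We claim that for each $y\in K$ there are finitely many points $z_j\in K$, weights $a_j>0$ and a weight $a_*\ge0$ such that the vectors $z_j-y$ span $\R^2$ and
\begin{align}
f(x)+\sum_ja_j(z_j-y)-a_*y&=0,\label{eq}\\
\mu\rho(y)+\sum_ja_j[\rho(z_j)-\rho(y)]-a_*\rho(y)&<0.\label{super}
\end{align}
Put
\[
d=a_*y-f(x),\qquad D=\mu\rho-f(x)\cdot\nabla\rho+a_*(y\cdot\nabla\rho-\rho).
\]
If $E(y)=E_0$, choose $a_*$ so large that $\nabla E\cdot d>0$ and $D<0$. This is possible by $x\cdot y>0$ and (\ref{three}). Otherwise take $a_*=0$, so that $\nabla E\cdot d=-|x|^2<0$. In both cases $d\ne0$, and $d$ points strictly into $K$ if $y$ lies on the boundary.

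For small $\tau>0$, the same is true of the independent vectors $d_\pm=d\pm\tau Jd$. For small $t>0$, take the points $z_\pm=y+td_\pm\in K$ with weights $1/(2t)$. Then (\ref{eq}) holds, and the left side of (\ref{super}) tends to $D$ as $t\to0$. This proves the claim if $E(y)=E_0$ or $y\notin U$.

In the remaining case, $y$ is interior to $K$ and $\partial_1^2\rho(y)<0$. Add the two points $y\pm t'\e_1$, with $t'$ small, and give them equal weights. This does not affect (\ref{eq}), and (\ref{super}) holds once their weight is large enough.

\emph{Step 4: the network.} Because the vectors $z_j-y$ span $\R^2$ and $a_j>0$, the same points $z_j$ serve, with slightly changed weights, for all points of $K$ in a neighbourhood of $y$. Cover $K$ by finitely many such neighbourhoods. Let $y_2,\dots,y_m$ list, without repetition, all the corresponding points $z_j$ and their negatives. They lie in $K$, since $K=-K$. Put $y_1=0$ and $x_i=g^{-1}(y_i)$.

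Each $y_i$ with $i\ge2$ lies in one of the neighbourhoods. So (\ref{eq}) and (\ref{super}) provide weights $a_{ij}\ge0$, with $a_{i1}=a_*$, such that
\begin{equation}\label{rows}
f(x_i)+\sum_{j\ne i}a_{ij}(y_j-y_i)=0,\qquad\sum_{j\ne i}a_{ij}(r_i-r_j)>\mu r_i\qquad(i\ge2),
\end{equation}
where $r_j=\rho(y_j)$ for $j\ge2$ and $r_1=0$. By the spanning property we can perturb the weights so that all of them are positive and (\ref{rows}) still holds. Since the inequalities are strict, we can also replace $r_1$ by a small positive number.

Finally, put $a_{1j}=1$ for $j\ge2$. As $\sum_jy_j=0$ and $x_1=s=0$, the right side of the first equation in (\ref{net}) vanishes. Thus $(x_1,\dots,x_m)$ is a nonzero equilibrium for every $\varepsilon$. For large $\varepsilon$ we have $(Mr)_1\ge\mu r_1$. Together with (\ref{rows}) this gives $Mr\ge\mu r$, and Proposition 1 yields $\lambda\ge\mu$. \hfill$\square$

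{\bf Remark 3.}\quad At this equilibrium the controlled node lies exactly on the target, so no increase of the gain removes it. Adding coordinates with $f^k(x)=-x^k$ extends Theorem 2 to every $n\ge2$.

\section{Pin a given network with the least coupling strength}

We now fix $A$ and $\varepsilon$ and show that the condition in Proposition 2 is also necessary. The counterexamples are built by interpolation. We use Kirszbraun's theorem \cite{Ki}: a Lipschitz map from a subset of $\R^n$ to $\R^n$ extends to $\R^n$ with the same Euclidean Lipschitz constant. Its use for one-sided conditions goes back to Minty \cite{Mi}.

{\bf Proposition 3.}\quad Let $\mu\in\R$ and $z_i,v_i\in\R^n$, $i=0,\dots,m$. Suppose that for all $i,j$, either $(z_i,v_i)=(z_j,v_j)$ or
\begin{equation}\label{strict}
(z_i-z_j)^\top(v_i-v_j)<\mu|z_i-z_j|^2 .
\end{equation}
Then there is a Lipschitz map $F:\R^n\to\R^n$ with $F(z_i)=v_i$ and $(x-y)^\top[F(x)-F(y)]\le\mu|x-y|^2$ for all $x,y$.

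{\bf Proof.}\quad Expanding the squares shows that $|v_i-v_j+R(z_i-z_j)|\le(R+\mu)|z_i-z_j|$ for all $i,j$ when $R$ is large. Extend $z_i\mapsto v_i+Rz_i$ to an $(R+\mu)$-Lipschitz map $T$, and put $F(x)=T(x)-Rx$. \hfill$\square$

\subsection{Coupling functions with bounded slope}

{\bf Theorem 3.}\quad Let $\beta<\infty$ and $\theta\in\R$. The network (\ref{net}) is pinned for all $n$, all $f\in\QUAD(I,\theta I)$, all $g\in\mathcal G(\alpha,\beta)$ and all targets if and only if
\[
\theta\le c\alpha\kappa_b .
\]
If this condition fails, there is a counterexample with $n\le m(m+1)/2+1$ in which $f$ is autonomous and Lipschitz, $s$ is constant, and (\ref{net}) has an equilibrium other than $(s,\dots,s)$.

{\bf Proof.}\quad Sufficiency is Proposition 2. For necessity, rescale $g$ and time so that $c=\alpha=1$, and choose $\kappa_b<\mu_0<\mu<\theta$. For $u\in\R^m$ and $\gamma\in\Gamma_b$, put $v=M\gamma(u)$ and
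\[
W(u,\gamma)=\big((u_i-u_j)(v_i-v_j)-\mu_0(u_i-u_j)^2\big)_{0\le i<j\le m}\in\R^{m(m+1)/2}.
\]
The class $\Gamma_b$ is invariant under $\gamma\mapsto t\gamma(\cdot/t)$ for $t>0$, and
\begin{equation}\label{scale}
W(tu,t\gamma(\cdot/t))=t^2W(u,\gamma).
\end{equation}
By the Arzel\`a--Ascoli theorem, the set $\{W(u,\gamma):|u|=1,\ \gamma\in\Gamma_b\}$ is compact. So is its convex hull $C$.

Suppose that $C$ misses the nonpositive orthant. Strict separation gives weights $q\ge0$ with $q\cdot W>0$ on $C$. By (\ref{scale}),
\[
u^\top QM\gamma(u)>\mu_0\,u^\top Qu\qquad\text{for all }u\ne0,\ \gamma\in\Gamma_b.
\]
In particular $Qu\ne0$ for $u\ne0$, so $Q\succ0$. This contradicts $\mu_0>\kappa_b$.

Hence, by Carath\'eodory's theorem and (\ref{scale}), there are $n\le m(m+1)/2+1$ pairs $(u^k,\gamma_k)$ with $u^k\ne0$ and $\sum_kW(u^k,\gamma_k)\le0$. We use them as coordinates. Let
\[
G(z)=(\gamma_1(z^1),\dots,\gamma_n(z^n))^\top .
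\]
Call a family $z_0=0,z_1,\dots,z_m\in\R^n$ \emph{admissible} if, with $v_i=\sum_jL_{ij}G(z_j)$, inequality (\ref{strict}) holds whenever $z_i\ne z_j$. The family $z_i=(u_i^1,\dots,u_i^n)^\top$ is admissible and not identically zero. Choose an admissible family with the largest number of pairs $z_i\ne z_j$.

We claim that for this family $z_i=z_j$ implies $v_i=v_j$. Replace each $z_i$ by $z_i-tv_i$ with $t>0$ small. This keeps $z_0=0$ and changes each $v_i$ by $O(t)$. Distinct pairs remain distinct and still satisfy (\ref{strict}). Pairs with $z_i=z_j$ and $v_i=v_j$ remain coincident. A pair with $z_i=z_j$ and $v_i\ne v_j$ becomes distinct and satisfies (\ref{strict}), since the left side is $-t|v_i-v_j|^2+O(t^2)$ and the right side is $O(t^2)$. By maximality, there is no pair of the last kind.

So Proposition 3 gives a map $F\in\QUAD(I,\theta I)$ with $F(z_i)=v_i$, and in particular $F(0)=0$. Take $R>2\max_{i,k}|z_i^k|$ and $s=(R,2R,\dots,nR)^\top$. Joining pieces of the graphs of the $\gamma_k$, we obtain one function $g\in\mathcal G(1,b)$ with
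\[
g(kR+z)-g(kR)=\gamma_k(z)\qquad(|z|\le R/2,\ k=1,\dots,n).
\]
For $f(x)=F(x-s)$, the points $x_i=s+z_i$ form the required equilibrium. \hfill$\square$

\subsection{Coupling functions with unbounded slope}

A square matrix is \emph{doubly hyperdominant} if its off-diagonal entries are nonpositive and all its row and column sums are nonnegative. Write
\[
S_\mu(Q)=\tfrac12(QM+M^\top Q)-\mu Q .
\]

{\bf Theorem 4.}\quad The network (\ref{net}) is pinned for all $n$, all $f\in\QUAD(I,\theta I)$, all $g\in\mathcal G(\alpha,\infty)$ and all targets if and only if $\theta\le c\alpha\kappa_\infty$. Moreover,
\begin{equation}\label{lmi}
\kappa_\infty=\sup\{\mu:\ S_\mu(Q)\succ0\text{ for some }Q\in\mathcal Q\text{ with }QM\text{ doubly hyperdominant}\}.
\end{equation}

{\bf Proof.}\quad Again let $c=\alpha=1$, and denote the right side of (\ref{lmi}) by $\kappa^*$. We show that $\kappa^*\le\kappa_\infty$ and that there is a counterexample for each $\theta>\kappa^*$. With Proposition 2, this proves both assertions.

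The matrix $Z=\hat QL$ depends linearly on $q$ and has zero row and column sums. Deleting its row and column $0$ leaves $QM$. Hence $QM$ is doubly hyperdominant exactly when $Z_{ik}\le0$ for all $i\ne k$ in $\{0,\dots,m\}$. Let $\mathcal P$ be the polyhedral cone of weights $q\ge0$ with this property.

\emph{Step 1: $\kappa^*\le\kappa_\infty$.} Let $q\in\mathcal P$ and $S_\mu(Q)\succ0$. Then $Q\succ0$, because $Qu=0$ implies $u^\top S_\mu(Q)u=0$. For $\gamma\in\Gamma_\infty$, the function $h(z)=\gamma(z)-z$ is nondecreasing, so it has a convex primitive $H$. The zero row and column sums of $Z$ give
\[
u^\top QMh(u)=\sum_{i\ne k}|Z_{ik}|\,h(u_k)(u_k-u_i)\ge\sum_{i\ne k}|Z_{ik}|\,[H(u_k)-H(u_i)]=0,
\]
which is the inequality of \cite{WB}. Hence $u^\top QM\gamma(u)\ge u^\top QMu\ge\mu u^\top Qu$, and (\ref{kappa}) holds.

\emph{Step 2: duality.} Let $\kappa^*<\mu<\theta$. The convex cone $\{S_\mu(Q):q\in\mathcal P\}$ contains no positive definite matrix. By separation, there is a nonzero matrix $Y=\sum_{k=1}^mu^k(u^k)^\top\succeq0$ with $\tr(YS_\mu(Q))\le0$ for all $q\in\mathcal P$. By Farkas' lemma, there are $\nu_{ik}\ge0$ with
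\begin{equation}\label{farkas}
\tr(YS_\mu(Q))-\sum_{i\ne k}\nu_{ik}Z_{ik}\le0\qquad\text{for all }q\ge0 .
\end{equation}
Scaling $Y$ and $\nu$ together, we may assume that all $|u_i^k|\le1$ and all $\nu_{ik}\le1$.

\emph{Step 3: the trajectories.} In this step $q$ ranges over the simplex $q\ge0$, $\sum q_{ij}=1$. There $\tr\,Q\ge1$, so we can fix $B>0$ such that $\tr(QM)-(B+\mu)\tr\,Q\le-1$ for all $q$. For $N\ge1$ let $\tau_N=\tau e^{-2BN}$, where $\tau\in(0,1)$ will be chosen small. Define a piecewise linear $g\in\mathcal G(1,\infty)$ by
\[
g(0)=0,\qquad g'=1+\tau_N^{-3}\ \text{ on }(2N-1,2N),\ N\ge1,\qquad g'=1\ \text{ elsewhere}.
\]
In particular $g(z)=z$ for $z\le1$.

We construct smooth curves $x_0(t),\dots,x_m(t)$ one coordinate at a time. A coordinate is a curve $\xi(t)\in\R^{m+1}$ that lists its values at the nodes, and we put
\[
\Lambda(\xi)=\xi^\top\hat Q\,[\dot\xi+Lg(\xi)-\mu\xi].
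\]
There are three groups of coordinates.

The first group consists of the $m$ constant curves $\xi=u^k$. Their values of $\Lambda$ add up to $\tr(YS_\mu(Q))$.

The second group consists of $\xi=e^{-Bt}\e_k$, $k=1,\dots,m$. Their values of $\Lambda$ add up to at most $-e^{-2Bt}$.

The third group has two coordinates, called odd and even, for each ordered pair $i\ne k$ in $\{0,\dots,m\}$. Let $I_N=[N-\frac53,N-\frac13]$. Choose translates $\chi_N\ge0$ of one smooth function, supported in the interior of $I_N$, with $\sum_{N\ge1}\chi_N^2=1$ on $[0,\infty)$. On $I_N$, let the coordinate with the parity of $N$ be
\[
\xi=2N\one+\tilde\xi,\qquad\tilde\xi=\sqrt{\nu_{ik}}\,\chi_N(t)\,(\tau_N\e_i-\tau_N^2\e_k).
\]
At all other times let it be a multiple of $\one$ that joins these pieces smoothly; there $\Lambda(\xi)=0$. On $I_N$ we have
\[
g(\xi)=g(2N)\one+\tilde\xi-\sqrt{\nu_{ik}}\,\chi_N\tau_N^{-1}\e_k .
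\]
Since $\hat Q\one=L\one=0$, and $\tilde\xi$ and its derivative are $O(\tau_N)$, it follows that
\[
\Lambda(\xi)=-\nu_{ik}\chi_N^2\,(Z_{ik}-\tau_NZ_{kk})+O(\tau_N^2)=-\nu_{ik}\chi_N^2Z_{ik}+O(\tau e^{-2Bt}).
\]
The implied constants do not depend on $N$, $t$, $q$ or $\tau$.

Now add the three groups and use (\ref{farkas}). If $\tau$ is small, the sum of all $\Lambda(\xi)$ is negative for all $t\ge0$ and all $q$. Put $v_i(t)=\dot x_i+(Lg(x))_i$. Taking for $q$ the vertices of the simplex, we obtain
\[
(x_i-x_j)^\top(v_i-v_j)<\mu|x_i-x_j|^2\qquad(i\ne j,\ t\ge0).
\]
In particular, the points $x_i(t)$ are distinct.

\emph{Step 4: the vector field.} For $t_0\ge0$, let $F$ be given by Proposition 3 for the data $x_i(t_0),v_i(t_0)$. Let $\phi$ be a Lipschitz bump function with $\phi(0)=1$ and small support. For $t$ near $t_0$, the map
\[
x\mapsto F(x)+\sum_{i=0}^m\phi(x-x_i(t))\,[v_i(t)-F(x_i(t))]
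\]
sends each $x_i(t)$ to $v_i(t)$, and the added sum has Lipschitz constant at most $(\theta-\mu)/2$. Combine these maps by a locally finite partition of unity in $t$. We get a continuous $f\in\QUAD(I,\theta I)$ with $f(x_i(t),t)=v_i(t)$ for all $i$ and $t$. Then $s=x_0$ is a target and $(x_1,\dots,x_m)$ solves (\ref{net}). In the first group of coordinates the errors are constant and not all zero, so the network is not pinned. \hfill$\square$

{\bf Remark 4.}\quad Let $A$ be irreducible, let $\xi>0$ satisfy $\xi^\top A=0$, and put $\Xi=\diag(\xi_1,\dots,\xi_m)$. Then $\Xi M$ is doubly hyperdominant. Taking $Q=\Xi$ in (\ref{lmi}) gives
\[
\kappa_\infty\ge\frac{\lambda_{\min}(\Xi M+M^\top\Xi)}{2\max_i\xi_i}.
\]
So the criterion proved for linear coupling in Theorem 4 of the preprint \cite{CLL} holds for every $g\in\mathcal G(1,\infty)$. If $\Xi A$ is symmetric, the same choice gives $\kappa_b=\lambda$ for all $b$. This recovers Theorems 2 and 3 of that preprint.

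\section{Examples}

\subsection{An asymmetric network of three nodes}

The asymmetric example in the preprint \cite{CLL} has $\Delta=10I$ and
\[
M=\begin{pmatrix}4&-1&-1\\-1&2&-1\\0&-1&1\end{pmatrix}.
\]
It is pinned there with linear coupling and $c=72$. For $Q=\diag(1,2,3)$, the matrix $QM$ is doubly hyperdominant, and
\[
S_{0.18}(Q)=\begin{pmatrix}3.82&-1.5&-0.5\\-1.5&3.64&-2.5\\-0.5&-2.5&2.46\end{pmatrix}
\]
has leading minors $3.82$, $11.6548$ and $0.135808$. Also, $\det(M-zI)=2-12z+7z^2-z^3$ is negative at $z=0.187$. Hence $0.18\le\kappa_\infty\le\lambda<0.187$. Thus $c=56$ pins the network for every $f\in\QUAD(I,10I)$ and every $g\in\mathcal G(1,\infty)$, whereas $c=53$ fails for some such $f$ even with $g(u)=u$.

\subsection{The directed triangle}

For the directed cycle on three nodes with unit weights and $\varepsilon=3.5$,
\[
M=\begin{pmatrix}4.5&0&-1\\-1&1&0\\0&-1&1\end{pmatrix}.
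\]
The positive eigenvector $(1,2,4)^\top$ shows that $\lambda=1/2$. Let $Q\in\mathcal Q$ with $QM$ doubly hyperdominant. From $QM\one=\varepsilon Q\e_1\ge0$ we get $Q_{21}=Q_{31}=0$. Then $(QM)_{31}=-Q_{32}\le0$ gives $Q_{32}=0$. So $Q=\diag(w_1,w_2,w_3)$, and the third column sum of $QM$ gives $w_3\ge w_1$. For $u=(0.52,\,1,\,1.5)^\top$,
\[
u^\top S_{0.48}(Q)u=0.307008\,w_1-0.33\,w_3\le0 .
\]
Therefore $\kappa_\infty\le0.48<\lambda$. By Theorem 4, the linear criterion $\theta<c\alpha\lambda$ fails for nonlinear coupling already on three nodes.

\section{Conclusions}

One controller at a root of a directed graph pins a network of QUAD systems for every continuous coupling function whose slopes are bounded below by a positive constant, provided that (\ref{main}) holds. In every dimension $n\ge2$, the constant in (\ref{main}) is the best one valid for all networks. For a given network and $\theta>0$, the least coupling strength that works for the whole class of node dynamics and coupling functions is $\theta/(\alpha\kappa_b)$. When $\beta=\infty$, it can be computed by bisection from the linear matrix inequality in (\ref{lmi}).

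These thresholds describe the worst case, and a particular $f$ may need less. The counterexamples in Theorems 3 and 4 have a dimension that depends on $m$, and the one in Theorem 4 has a time-dependent $f$ and an unbounded target. We have not determined the threshold of a given network in a fixed small dimension $n\ge2$.

\end{document}
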